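\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\depth}{depth}
\newcommand{\HH}{\mathcal H}

\title{Abstract key polynomials and the depth of defectless extensions of valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $(K,v)$ be a henselian valued field and $L=K(\theta)$ a finite simple extension. For $v$ discrete of rank one, S. Mac Lane \cite{ML} showed how to compute the values $v(f(\theta))$, $f\in K[X]$, from a finite sequence of \textbf{key polynomials} of increasing degrees, ending with the minimal polynomial of $\theta$. M. Vaqui\'e (\cite{V}, \cite{V1}) extended the theory to arbitrary valuations. The number of times the degree goes up is the \textbf{depth} of $\theta$. It is also the length of an Okutsu frame (\cite{Ok}, \cite{FGMN}).

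The depth depends on the generator. \O. Ore \cite{Ore} proved the existence of $p$-regular generators of number fields. Locally, his result says that every finite extension of $\mathbb Q_p$ has a generator of depth at most two.

E. Nart and J. Novacoski \cite{NN} defined $\depth(L/K)$ as the least depth of a generator. They characterized the defectless extensions of depth one and generalized Ore's result. Let $s$ and $t$ be the least numbers of generators of the residue field extension $Lv/Kv$ and of the group $vL/vK$. The conjecture arising from their work, stated as Conjecture 1.2 in the recent paper of N. Dwivedi and A. Bishnoi \cite{DB}, is that every finite simple defectless extension satisfies
\begin{equation}\tag{$*$}\label{conj}
\max\{s,t\}\le\depth(L/K)\le s+t.
\end{equation}
The lower bound is elementary, so the problem is the upper bound. To refute it, one has to control the key polynomials of all the generators of an extension at once.

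J. Decaup, W. Mahboub and M. Spivakovsky \cite{DMS} introduced \textbf{abstract key polynomials}, which are defined through formal derivatives and not by recursion. They showed that the initial forms of the polynomials of degree less than that of an abstract key polynomial generate an additive group which is a ring. This is the idea we use. In the defectless case, this property characterizes the degrees of the key polynomials. It is a first order condition, and it passes from a coarsening of $v$ to $v$ itself. We can therefore follow the key polynomials of an unknown generator along a long chain of coarsenings, and show that new ones must keep appearing.

We disprove the conjecture, and we show that no function of $s$ and $t$ bounds the depth. If $Kv$ has characteristic $p>0$, define $\delta(K)\in\mathbb N\cup\{\infty\}$ by
\[
p^{\delta(K)}=(vK:p\,vK)\,[Kv:(Kv)^p].
\]
We prove the following.

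Theorem \ref{positive}: If $Kv$ has characteristic zero, or if $\delta(K)\le1$, then the depth of a finite defectless extension is the least number of homogeneous generators of its graded algebra, and \eqref{conj} holds.

Theorem \ref{example}: For every prime $p$, the field $\mathbb F_p(x,y)((\pi))$ has an explicit separable defectless extension of degree $p^4$ with $s=2$, $t=0$ and depth $3$. For $p=2$ its degree is $16$, the least possible degree of a counterexample.

Theorem \ref{unbounded}: Assume that $\delta(K)\ge2$, and that $K$ has characteristic $p$ or $v$ has rank one. For every $a\ge1$ there is a separable defectless extension $L/K$ with $s+t=2$ and $a/3+1\le\depth(L/K)\le a+1$.

For fields of characteristic $p$, and for valuations of rank one, this determines exactly the ground fields over which the conjecture is true (Corollary \ref{dichotomy}). We do not give such a classification for valuations of higher rank in mixed characteristic. The proof of Theorem \ref{positive} is a development of Ore's classical construction, and the theorem overlaps with the positive results of \cite{NN}. We know of no earlier counterexample to \eqref{conj}.

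In \S\ref{prelim} we fix the notation. In \S\ref{key} we describe the depth by subrings of the graded algebra and estimate it for certain towers. The three theorems are proved in \S\ref{main}.

\section{Preliminaries and notation}\label{prelim}

The valued field $(K,v)$ is always henselian and $v$ is non-trivial. We also write $v$ for its extension to an algebraic closure $\overline K$. For $n\ge1$, we denote by $\ell(n)$ the number of prime factors of $n$, counted with multiplicity.

\begin{itemize}
\item We write $\gr\overline K=\bigoplus_\gamma\{v\ge\gamma\}/\{v>\gamma\}$, and $\ini b$ for the \textbf{initial form} of $b\in\overline K^*$. For a $K$-subspace $V\subset\overline K$, let $\gr V$ be the additive group generated by the initial forms of its non-zero elements. These initial forms are exactly the non-zero homogeneous elements of $\gr V$.

\item Every graded ring $\HH$ between $\gr K$ and $\gr\overline K$ is a \textbf{graded field}: its non-zero homogeneous elements are invertible, and graded $\HH$-modules are free. Degrees of extensions and separability refer to the fields of fractions. If $u$ is homogeneous and of degree $d$ over $\HH$, then its minimal polynomial is homogeneous and $\HH[u]=\bigoplus_{j<d}\HH u^j$. See \cite{HW} for these facts. In residue characteristic $p$ we have $[\gr K:(\gr K)^p]=p^{\delta(K)}$.

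\item A finite extension $L/K$ satisfies $[\gr L:\gr K]=(vL:vK)[Lv:Kv]\le[L:K]$. It is \textbf{defectless} if equality holds. Let $\rho=\rho(L/K)$ be the least number of homogeneous generators of the algebra $\gr L$ over $\gr K$. Adjoining one homogeneous element gives a simple extension of the residue field and a cyclic extension of the value group. Conversely, generators of $Lv/Kv$, together with homogeneous elements whose values generate $vL/vK$, generate $\gr L$. Hence
\begin{equation}\label{rho}
\max\{s,t\}\le\rho\le s+t.
\end{equation}

\item A finite field extension is simple if and only if it has finitely many intermediate fields. A finite purely inseparable extension $E/F$ is simple if and only if $[E:FE^p]\le p$, or equivalently $\dim_E\Omega_{E/F}\le1$. Its intermediate fields then form a chain. The number $[F:F^p]$ is unchanged by finite extensions. If it is at most $p$, every finite extension of $F$ is simple.
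\end{itemize}

\begin{lem}\label{bases}
Let $L/K$ be finite and defectless.
\begin{enumerate}
\item For every $K$-subspace $V\subset L$, the rank of $\gr V$ over $\gr K$ is $\dim_KV$.
\item If $L/K$ is simple, every non-zero homogeneous element of $\gr L$ is the initial form of a generator.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If the $\ini b_i$ are linearly independent over $\gr K$, then $v(\sum c_ib_i)=\min v(c_ib_i)$ for $c_i\in K$. So the rank is at most the dimension. Call a basis with independent initial forms a valuation basis; $L$ has one. We show by induction on $\dim W$ that if $W$ has a valuation basis, then so does every subspace $V\subset W$. Take $0\ne b\in V$. By the exchange lemma, $b$ belongs to a valuation basis of $W$. If $W'$ is the span of its other members, then $V=Kb\oplus(V\cap W')$, and the induction hypothesis applies to $V\cap W'\subset W'$.

(2) Let $b\in L^*$ and let $\theta$ be a generator. Each of the finitely many proper intermediate fields contains $b+c\theta$ for at most one $c\in K$. Take any other $c$ with $v(c\theta)>v(b)$.
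\end{proof}

\begin{lem}\label{hensel}
Let $u\in\gr\overline K$ be non-zero, homogeneous and separable over $\gr K$. Let $P\in K[X]$ be a monic polynomial obtained by lifting the non-zero coefficients of the minimal polynomial of $u$. Then $P$ has exactly one root $z$ with $\ini z=u$. This root is separable over $K$, and for every finite extension $E/K$,
\[
[E(z):E]=[(\gr E)[u]:\gr E].
\]
\end{lem}

\begin{proof}
Let $b\in\overline K$ satisfy $\ini b=u$. The polynomial $b^{-\deg P}P(bX)$ has integral coefficients, and $1$ is a simple root of its reduction. By Hensel's lemma, $P$ has exactly one root $z$ with initial form $u$, this root is simple, and $z\in K(b)$. The same construction over $E$ gives $z'$ with $\ini z'=u$ and $[E(z'):E]\le[(\gr E)[u]:\gr E]$. Taking $b=z'$, we get $z\in E(z')$. This gives one inequality, and the other follows from $u\in\gr E(z)$.
\end{proof}

\section{Key polynomials and depth}\label{key}

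\subsection{Abstract key polynomials}

Fix $\theta\in\overline K$, of degree $n$ over $K$. We use the following notation.
\begin{enumerate}
\item For $1\le m\le n$, put $V_m=V_m(\theta)=K+K\theta+\dots+K\theta^{m-1}$.
\item Define the formal derivatives of $f\in K[X]$ by $f(X+Y)=\sum_b\partial_bf(X)Y^b$. For non-constant $f$, put
\[
\epsilon(f)=\max_{b\ge1}\frac{v(f(\theta))-v(\partial_bf(\theta))}{b},
\]
with $\epsilon(f)=\infty$ if $f(\theta)=0$.
\item For $\gamma\in v\overline K\cup\{\infty\}$, put $B_\gamma=\{\alpha\in\overline K: v(\alpha-\theta)\ge\gamma\}$. Let $m_K(\gamma)$ be the least degree over $K$ of an element of $B_\gamma$.
\end{enumerate}

\begin{defn}
Following \cite{DMS}, a monic non-constant $Q\in K[X]$ is an \textbf{abstract key polynomial} for $\theta$ if $\epsilon(f)<\epsilon(Q)$ for all non-constant $f$ of smaller degree. Let $D(\theta)$ be the set of degrees of the abstract key polynomials. It is contained in $\{1,\dots,n\}$ and contains $1$ and $n$. We put $\depth_K(\theta)=\#D(\theta)-1$. For a simple extension $L/K$, we let $\depth(L/K)$ be the least depth of a generator.
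\end{defn}

We shall use the following result, which is \cite[Proposition 21]{DMS}. For every non-constant $f$ of degree less than $n$, there is an abstract key polynomial $Q$ with $\deg Q\le\deg f$ such that the expansion $f=\sum f_jQ^j$, $\deg f_j<\deg Q$, satisfies
\begin{equation}\label{trunc}
v(f(\theta))=\min_jv\bigl(f_j(\theta)Q(\theta)^j\bigr).
\end{equation}
The right hand side is the \textbf{truncation} at $Q$. The result is stated in \cite{DMS} for valuations of $K(X)$. We apply it to the composite of the $g$-adic valuation with $v$, where $g$ is the minimal polynomial of $\theta$. In degrees less than $n$, this composite agrees with $f\mapsto v(f(\theta))$.

\begin{lem}\label{balls}
\begin{enumerate}
\item The set $D(\theta)$ is the set of values of the function $m_K$.
\item Let $m=m_K(\gamma)$ and $\alpha\in B_\gamma$. Then $\ini f(\alpha)=\ini f(\theta)$ for all non-zero $f\in K[X]$ of degree less than $m$. In particular $\gr V_m\subset\gr K(\alpha)$, with equality if $\alpha$ has degree $m$.
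\end{enumerate}
\end{lem}

\begin{proof}
(1) The Newton polygon of $f(\theta+Y)$ shows that $\epsilon(f)$ is the maximum of $v(\theta-\alpha)$ over the roots $\alpha$ of $f$, as observed in \cite{No}. So a monic $Q$ is an abstract key polynomial if and only if $\deg Q=m_K(\epsilon(Q))$. Conversely, the minimal polynomial of an element of least degree in $B_\gamma$ is an abstract key polynomial.

(2) No root $\alpha'$ of $f$ lies in $B_\gamma$. Hence $\ini(\alpha-\alpha')=\ini(\theta-\alpha')$, and we take the product over the roots.
\end{proof}

In the next proposition, the fact that $\gr V_m$ is a ring for $m\in D(\theta)$ is due to \cite[Proposition 10 and Remark 13]{DMS}.

\begin{prop}\label{rings}
Assume that $K(\theta)/K$ is defectless.
\begin{enumerate}
\item An integer $m\le n$ belongs to $D(\theta)$ if and only if $\gr V_m$ is a ring.
\item Let $m<m'$ be consecutive elements of $D(\theta)$. There is a monic $Q$ of degree $m$ with $\ini Q(\theta)\notin\gr V_m$. For every such $Q$,
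\[
\gr V_{m'}=(\gr V_m)[\ini Q(\theta)].
\]
\end{enumerate}
\end{prop}

\begin{proof}
For every $m<n$, Lemma \ref{bases} gives $\gr V_m\ne\gr V_{m+1}$. So there is a monic $f$ of degree $m$ with $\ini f(\theta)\notin\gr V_m$.

(1) If $m\in D(\theta)$, then $\gr V_m$ is a ring by Lemma \ref{balls}. Conversely, suppose that $m<n$ and that $\gr V_m$ is a ring. Take $f$ as above and $Q$ as in \eqref{trunc}. Then $\ini f(\theta)$ is a sum of some of the terms $\ini f_j(\theta)\,(\ini Q(\theta))^j$. If $\deg Q<m$, all these terms lie in $\gr V_m$, which is impossible. Hence $m=\deg Q\in D(\theta)$.

(2) Put $\HH=\gr V_m$ and $u=\ini Q(\theta)$, and let $d\ge2$ be the degree of $u$ over $\HH$. The ring $\HH[u]=\bigoplus_{j<d}\HH u^j$ has rank $dm\le n$ and is contained in $\gr V_{dm}$. So it equals $\gr V_{dm}$, and $dm\in D(\theta)$. For $m<l<dm$, the module $\gr V_l$ contains $\HH$ and $u$ but has rank less than $dm$. It is therefore not a ring, and $m'=dm$.
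\end{proof}

\begin{rem}
In \cite{NN}, the depth is the number of augmentations in a Mac Lane--Vaqui\'e chain of $f\mapsto v(f(\theta))$; see \cite{N} for these chains. The two definitions agree for defectless extensions. Indeed, such a chain has no limit augmentations \cite{V1}. Its key polynomials $\phi_0,\dots,\phi_r$ have degrees $1=m_0<\dots<m_r=n$, and $m_{i+1}$ is the least degree in which \eqref{trunc} fails for $Q=\phi_i$. If $m_i\in D(\theta)$, this least degree is $dm_i$, where $d$ is the degree of $\ini\phi_i(\theta)$ over $\gr V_{m_i}$. By the proof of Proposition \ref{rings}, it is the successor of $m_i$ in $D(\theta)$.
\end{rem}

\begin{cor}\label{bounds}
Let $L/K$ be simple and defectless, and let $u\in\gr L\setminus\gr K$ be homogeneous. Then
\[
\rho(L/K)\le\depth(L/K)\le1+\ell\bigl([\gr L:(\gr K)[u]]\bigr)\le\ell([L:K]).
\]
\end{cor}

\begin{proof}
The first inequality follows from Proposition \ref{rings}(2). For the second, choose a generator $\theta$ with $\ini\theta=u$. The second element of $D(\theta)$ is then the degree of $u$ over $\gr K$, and each element of $D(\theta)$ divides the next one. The last inequality is clear.
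\end{proof}

\subsection{Changing the valuation and the fields}

\begin{lem}\label{coarse}
Let $w$ be a coarsening of $v$, and assume that $K(\theta)/K$ is defectless for both. Then the set $D(\theta)$ for $w$ is contained in the set $D(\theta)$ for $v$.
\end{lem}

\begin{proof}
The module $\gr V_m$ is a ring if and only if
\begin{equation}\label{fo}
\text{for all non-zero }b,b'\in V_m\text{ there is }b''\in V_m\text{ with }v(bb'-b'')>v(bb').
\end{equation}
A strict inequality for $w$ implies the same strict inequality for $v$.
\end{proof}

\begin{lem}\label{tame}
Let $u$ and $z$ be as in Lemma \ref{hensel}, and put $K'=K(z)$. If $K(\theta)/K$ is defectless, then $\depth_{K'}(\theta)\le\depth_K(\theta)$.
\end{lem}

\begin{proof}
Fix $\gamma$, and put $m=m_K(\gamma)$ and $\HH=\gr V_m$. For every $\alpha\in B_\gamma$, Lemma \ref{balls} gives $\HH[u]\subset\gr K(\alpha,z)$. Hence
\[
[K(\alpha,z):K]\ge[\HH[u]:\gr K].
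\]
If $\alpha$ has degree $m$, then $\gr K(\alpha)=\HH$, and equality holds by Lemma \ref{hensel}. Thus
\[
m_{K'}(\gamma)=[\HH[u]:\gr K]/[K':K]
\]
depends only on $m_K(\gamma)$. So $m_{K'}$ takes at most as many values as $m_K$.
\end{proof}

\begin{lem}\label{onestep}
Let $K\subset N\subset L$, with $L/K$ finite and defectless and $N/K$ separable. Assume that $\gr L=(\gr N)[u]$ with $u$ homogeneous. Then $L/K$ is simple and $\depth(L/K)\le\depth(N/K)+1$.
\end{lem}

\begin{proof}
We may assume that $N\ne L$, so that $u\notin\gr N$. Let $\alpha$ be a generator of $N/K$ of least depth, $g$ its minimal polynomial and $m=\deg g$. Choose $b\in L$ with $\ini b=u$. After multiplying $b$ and $u$ by an element of $K$ and its initial form, we may assume that $v(b)>v(\alpha-\alpha')$ for all the other roots $\alpha'$ of $g$. Put $\theta=\alpha+b$.

By Krasner's lemma, $m_K(v(b))=m$. Lemma \ref{balls} gives $\gr V_j(\theta)=\gr V_j(\alpha)$ for $j\le m$. Moreover, factoring $g$ over $\overline K$, we find $\ini g(\theta)=u\ini g'(\alpha)$. Hence $\gr K(\theta)=\gr L$, and $K(\theta)=L$. By Proposition \ref{rings}, $D(\theta)=D(\alpha)\cup\{[L:K]\}$.
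\end{proof}

\subsection{Towers of wildly ramified extensions}

Let $k$ be a field of characteristic $p$ with $[k:k^p]=p^2$. The \textbf{twists} of a subfield $F$ of the perfect closure of $k$ are the fields $F^{p^l}$, $l\in\mathbb Z$. If $F/k$ is finite, then $F^{1/p}/F$ has degree $p^2$ and is not simple. Consequently:
\begin{equation}\label{notwist}
\begin{gathered}
\text{if $k\subset F\subset F'$ are finite and purely inseparable and $F'/F$ is simple, then}\\
\text{no two distinct intermediate fields of $F'/F$ are twists of each other.}
\end{gathered}
\end{equation}
The next lemma expresses the fact that these fields, taken up to twist, form a tree, like the classes of lattices in a two-dimensional space over a local field.

\begin{lem}\label{tree}
Let $N/k$ be simple and purely inseparable. Let $k=F_0\subset F_1\subset\dots\subset F_l$ be a chain of extensions of degree $p$, such that $F_l$ is a twist of $N$. Then every intermediate field of $N/k$ is a twist of some $F_i$.
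\end{lem}

\begin{proof}
We use induction on $l$. If $F_{i+2}=F_i^{1/p}$ for some $i$, we apply the induction hypothesis to the shorter chain
\[
F_0\subset\dots\subset F_i=F_{i+2}^p\subset F_{i+3}^p\subset\dots\subset F_l^p.
\]
Otherwise, by comparing degrees, $F_{i+2}^p\not\subset F_i$ for all $i$. Hence $F_iF_{i+2}^p=F_{i+1}$. Starting from $kF_1^p=F_0$, we obtain successively $kF_i^p=F_{i-1}$ for all $i\ge1$. So $F_l/k$ is simple. One of the fields $F_l$, $N$ contains the other, so $F_l=N$ by \eqref{notwist}. The intermediate fields of $N/k$ form a chain, and they are therefore the $F_i$.
\end{proof}

We return to the valued field $K$, and assume that its residue characteristic is $p>0$.

\begin{defn}
A pair $(x,y)$ of elements of $K^*$ is \textbf{admissible} if the units among $x,y$ have $p$-independent residues, and the non-units among $x,y$ have linearly independent values in $vK/p\,vK$. We put $\beta=\max\{|v(x)|,|v(y)|\}$.
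\end{defn}

Admissible pairs exist if and only if $\delta(K)\ge2$. Fix such a pair, an integer $a\ge1$, and elements $c_1,\dots,c_{a+1}\in K^*$ of values greater than $2\beta$. Put $K_0=K$, $x_0=x$ and $y_0=y$. For $1\le i\le a$, choose $y_i,x_i\in\overline K$ with
\begin{equation}\label{tower}
y_i^p=x_{i-1}+c_{a+1}y_i,\qquad x_i^p=y_{i-1}+c_iy_i+c_{a+1}x_i,
\end{equation}
and put $K_i=K_{i-1}(x_i,y_i)$. The terms containing $c_{a+1}$ serve only to make the extensions separable.

\begin{lem}\label{towerlem}
For $1\le i\le a$, the extension $K_i/K$ is separable and defectless, of degree $p^{2i}$, with $s+t=2$. The algebra $\gr K_i$ is generated over $\gr K$ by the $p^i$-th roots of $\ini x$ and $\ini y$.
\end{lem}

\begin{proof}
By induction on $i$, the Newton polygons of the equations \eqref{tower} give
\[
(\ini y_i)^p=\ini x_{i-1},\qquad(\ini x_i)^p=\ini y_{i-1},\qquad|v(x_i)|,|v(y_i)|\le\beta.
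\]
So $K_iv$ contains the $p^i$-th roots of the residues of the units among $x,y$, and $vK_i$ contains the values of the non-units divided by $p^i$. By admissibility, these already contribute $p^{2i}$ to $[\gr K_i:\gr K]$. Since $[K_i:K]\le p^{2i}$, they generate the residue field and the value group, and the extension is defectless. It is separable because $c_{a+1}\ne0$.
\end{proof}

\begin{prop}\label{core}
Let $w_0,\dots,w_a$ be henselian valuations of $K$, each a coarsening of the preceding one, with $w_a(p)>0$. Assume that $x$ and $y$ are $w_0$-units with $p$-independent residues. Assume also that, for $0\le j\le a$ and $1\le i\le a+1$,
\[
w_j(c_i)=0\ \text{ if }i\le j,\qquad w_j(c_i)>0\ \text{ if }i>j.
\]
Then every generator $\theta$ of $L=K_a$ over $K$ has depth at least $a/3+1$ with respect to $w_0$.
\end{prop}

\begin{proof}
Put $n=p^{2a}$, $k_j=Kw_j$ and $E_j=Lw_j$. The fields $k_j$ have characteristic $p$. By Lemma \ref{towerlem},
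\[
n=[E_0:k_0]\le[E_j:k_j]\le n.
\]
So $L/K$ is defectless for each $w_j$, and $w_jL=w_jK$. For a subspace $V\subset L$, let $Vw_j\subset E_j$ be the set of residues of its $w_j$-integral elements. It has dimension $\dim_KV$ over $k_j$, by Lemma \ref{bases}. Let $D_j$ be the set $D(\theta)$ for $w_j$. By Proposition \ref{rings}, $m\in D_j$ if and only if $V_mw_j$ is a field, and consecutive fields of this form give simple extensions. By Lemma \ref{coarse}, $D_a\subset\dots\subset D_0$.

\emph{Step 1: we may assume that $[k_j:k_j^p]=p^2$ for all $j$.} Complete the residues of $x,y$ to a $p$-basis of $k_0$. Let $k'$ be obtained from $k_0$ by adjoining all the $p$-power roots of the other members of this basis. The residues of $x,y$ form a $p$-basis of $k'$. Choose a maximal valued field $(K',w_0)$ extending $(K,w_0)$, whose value group is the divisible hull of $w_0K$ and whose residue field is $k'$. The coarsenings $w_j$ extend to $K'$, and the hypotheses still hold.

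With the valuation induced by $w_0$, the field $K'w_j$ is again maximal, hence defectless (see \cite[\S31]{W}). Its value group is divisible and its residue field is $k'$. Therefore $[K'w_j:(K'w_j)^p]=p^2$.

By Lemma \ref{towerlem}, $K'(\theta)$ has degree $n$ over $K'$, and its residue field for $w_0$ is $E_0\otimes_{k_0}k'$. Comparing dimensions, we get $(K'V_m)w_0=V_mw_0\otimes_{k_0}k'$. This is a ring if and only if $V_mw_0$ is one. So replacing $K$ by $K'$ does not change $D_0$.

\emph{Step 2: the residue fields.} As for $i=a$, we have $[K_iw_j:k_j]=p^{2i}$. This field is generated by the residues of $x_1,y_1,\dots,x_i,y_i$, because their further residues for $w_0$ already generate an extension of degree $p^{2i}$. Keeping the same letters for the residues in $E_j$, we obtain from \eqref{tower}
\[
y_i^p=x_{i-1},\qquad x_i^p=y_{i-1}+c_iy_i,
\]
where $c_i\in k_j$ is non-zero exactly when $i\le j$. Put $N_j=K_jw_j$. For $i>j$ the equations give $K_iw_j=(K_{i-1}w_j)^{1/p}$, so $E_j$ is a twist of $N_j$. In $\Omega_{N_j/k_j}$ they give
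\[
dx_{i-1}=0,\qquad dy_{i-1}+c_i\,dy_i=0\qquad(1\le i\le j).
\]
Since $dy_0=0$, all the $dy_i$ vanish, and $dx_j$ generates $\Omega_{N_j/k_j}$. Thus $N_j/k_j$ is simple.

For $j\ge1$, the valuation $w_{j-1}$ induces a valuation of $E_j$ with residue field $E_{j-1}$. Write $\overline P$ for the residue field of a subfield $P$. Taking residue fields commutes with twists, and for $m\in D_j$ it sends $V_mw_j$ to $V_mw_{j-1}$. Since $[E_j:k_j]=[E_{j-1}:k_{j-1}]$, we have
\begin{equation}\label{samedeg}
[\overline P:k_{j-1}]=[P:k_j]\qquad\text{for }k_j\subset P\subset E_j.
\end{equation}

\emph{Step 3: counting.} A \textbf{link} at level $j$ is a pair $m<m'$ of consecutive elements of $D_j$. Call it \textbf{marked} at level $j$ if some intermediate field of $V_{m'}w_j/V_mw_j$, the two ends included, is a twist of $E_j$. Let $r_j$ be the number of links and $r'_j$ the number of marked links at level $j$. If a marked link at level $j$ is still a link at level $j-1$, it is still marked, as we see by taking residue fields.

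\begin{claim*}
For $1\le j\le a$ we have $2r_{j-1}+r'_{j-1}\ge2r_j+r'_j+1$.
\end{claim*}

Put $b=r_{j-1}-r_j\ge0$. At most $b$ links are subdivided on passing from level $j$ to level $j-1$. Hence $r'_{j-1}\ge r'_j-b$, which proves the Claim if $b\ge1$.

Suppose that $b=0$, so that the links at the two levels are the same. It suffices to find a link which is marked at level $j-1$ but not at level $j$. Refine the chain of fields $V_mw_j$, $m\in D_j$, to a chain of extensions of degree $p$. It goes from $k_j$ to a twist of $N_j$. The field $N'=K_{j-1}w_j$ is a proper subfield of $N_j$ containing $k_j$. By Lemma \ref{tree}, the extension $F'/F$ attached to some link has an intermediate field $P$ which is a twist of $N'$. Now $\overline{N'}=N_{j-1}$ is a twist of $E_{j-1}$, and so is $\overline P$. Hence this link is marked at level $j-1$.

Suppose that it is also marked at level $j$, by a twist $P'$ of $E_j$. If $P=P'$, then $N'$ and $N_j$ are twists of each other, contradicting \eqref{notwist} for $N_j/k_j$. So $P\ne P'$. The intermediate fields of $F'/F$ form a chain, so $P$ and $P'$ have different degrees over $k_j$. By \eqref{samedeg}, $\overline P\ne\overline{P'}$. Both are twists of $E_{j-1}$, and both are intermediate fields of $\overline{F'}/\overline F$. This extension is simple, since it is attached to a link at level $j-1$. This contradicts \eqref{notwist} and proves the Claim.

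At level $a$ the last link is marked, so $2r_a+r'_a\ge3$. The Claim now gives
\[
3r_0\ge2r_0+r'_0\ge a+3,
\]
and $r_0$ is the depth of $\theta$ for $w_0$.
\end{proof}

\section{The relationship between the depth and the number of generators}\label{main}

We first prove \eqref{conj} when the graded extension has at most one inseparable direction. We then show that it fails as soon as the ground field offers two.

\begin{thm}\label{positive}
Let $L/K$ be finite and defectless. Assume that the field of fractions of $\gr L$ is a simple extension of that of $\gr K$; this holds if $Kv$ has characteristic zero or if $\delta(K)\le1$. Then $L/K$ is simple and $\depth(L/K)=\rho(L/K)$. In particular, \eqref{conj} holds.
\end{thm}

\begin{proof}
We may assume that $L\ne K$. Let $u_1,\dots,u_\rho$ be homogeneous generators of $\gr L$. Let $q$ be a power of the characteristic exponent of $Kv$ such that all the $u_i^q$ are separable over $\gr K$. Then $\gr L$ is purely inseparable over $\mathcal S=(\gr K)[u_1^q,\dots,u_\rho^q]$. By hypothesis, the corresponding extension of fields of fractions is simple. So the rings $\mathcal S[u_i]$ form a chain, and after renumbering, $\gr L=\mathcal S[u_\rho]$. Thus
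\[
\gr L=(\gr K)[u_1^q,\dots,u_{\rho-1}^q,u_\rho].
\]
For $i<\rho$, lift $u_i^q$ to an element $z_i$ by Lemma \ref{hensel}. That lemma shows that $z_i\in L$, that $N_i=K(z_1,\dots,z_i)$ is separable over $K$, and that $\gr N_i=(\gr N_{i-1})[u_i^q]$, where $N_0=K$. Applying Lemma \ref{onestep} along the tower $N_0\subset\dots\subset N_{\rho-1}\subset L$, we find that $L/K$ is simple of depth at most $\rho$. We conclude by Corollary \ref{bounds} and \eqref{rho}.
\end{proof}

\begin{thm}\label{example}
Let $k=\mathbb F_p(x,y)$, $K=k((\pi))$ and $q=p^2$. Let $L=K(\xi,\eta)$, where
\[
\xi^q=x+\pi\eta^p+\pi^2\xi,\qquad\eta^q=y+\pi x\xi^p+\pi^2\eta.
\]
Then $L/K$ is separable and defectless, of degree $p^4$, with $s=2$, $t=0$ and $\depth(L/K)=3$.
\end{thm}

\begin{proof}
The two equations define a free $k[[\pi]]$-algebra of rank $q^2$. Its reduction modulo $\pi$ is the field $k'=k^{1/q}=\mathbb F_p(\bar\xi,\bar\eta)$, where bars denote residues. So this algebra is the valuation ring of $L$, and $vL=vK$, $Lv=k'$, $s=2$, $t=0$. The Jacobian determinant is $\pi^4$, so $L/K$ is separable. The graded rings between $\gr K$ and $\gr L$ correspond to the fields between $k$ and $k'$.

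Let $\theta$ be a generator. Replacing $\theta$ by $c(\theta-c')$, with $c\in K^*$ and $c'\in K$, does not change the spaces $V_m$. So we may assume that $\theta$ is a unit and $\bar\theta\notin k$. A simple extension between fields lying between $k$ and $k'$ has degree at most $q$. By Proposition \ref{rings}, if $[k(\bar\theta):k]=p$, then $\theta$ has depth at least $3$.

Suppose then that $[k(\bar\theta):k]=q$. We show that $D(\theta)=\{1,p^2,p^3,p^4\}$. As $\bar\theta\notin k^{1/p}=k'^p$, we have in $\Omega_{k'/\mathbb F_p}$
\[
d\bar\theta=A\,d\bar\xi+B\,d\bar\eta,\qquad(A,B)\ne(0,0).
\]
Write $\theta=\phi(\xi,\eta)$ with $\phi\in k[[\pi]][X,Y]$. Since $k\subset k'^p$, the elements $A$ and $B$ are the residues of $\phi_X(\xi,\eta)$ and $\phi_Y(\xi,\eta)$. Let $\psi$ be obtained from $\phi$ by raising the coefficients to the power $q$. By Taylor's formula,
\[
\theta^q=\psi(\xi^q,\eta^q)\equiv\psi(x,y)+\pi\bigl(\psi_X(x,y)\,\eta^p+\psi_Y(x,y)\,x\xi^p\bigr)\pmod{\pi^2}.
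\]
Put $Q=X^q-\psi(x,y)\in K[X]$. The residue of $Q(\theta)/\pi$ is
\[
A^q\bar\eta^p+B^q\bar\xi^{q+p}=\zeta^p,\qquad\text{where }\zeta=A^p\bar\eta+B^p\bar\xi^{p+1}.
\]
We have
\[
d\bar\theta\wedge d\zeta=\bigl(A^{p+1}-\bar\xi^pB^{p+1}\bigr)\,d\bar\xi\wedge d\bar\eta.
\]
This is non-zero, because $\bar\xi^p$ is not a $(p+1)$-st power in $\mathbb F_p(\bar\xi,\bar\eta)$. Hence $\zeta\notin k'^p(\bar\theta)$, that is, $\zeta^p\notin k(\bar\theta^p)$. So $\zeta^p$ has degree $p$ over $k$. The only subextension of degree $p$ of $k(\bar\theta)/k$ is $k(\bar\theta^p)$, and therefore $\zeta^p\notin k(\bar\theta)$. By Proposition \ref{rings}(2), the successor of $p^2$ in $D(\theta)$ is $[k(\bar\theta,\zeta^p):k]=p^3$, as asserted. Generators with $\bar\theta=\bar\xi$ exist by Lemma \ref{bases}, so the depth of $L/K$ is exactly $3$.
\end{proof}

\begin{prop}
The inequalities \eqref{conj} hold for every simple defectless extension of degree $n$ with $\ell(n)\le3$. In particular, they hold for $n<16$.
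\end{prop}

\begin{proof}
Corollary \ref{bounds} and \eqref{rho} settle the cases $s+t\le1$ and $s+t\ge\ell(n)$. It remains to treat $s+t=2$ and $\ell(n)=3$. By the same corollary, it suffices to find a homogeneous element of composite degree over $\gr K$.

If $s=t=1$, one of the numbers $[Lv:Kv]$, $(vL:vK)$ is composite. Take a generator of $Lv/Kv$, or an element whose value generates $vL/vK$, accordingly. If $t=2$, the group $vL/vK$ has order $n$ and is not elementary abelian of rank three, so it has an element of composite order. Finally, let $s=2$. If $Lv/Kv$ is purely inseparable, one of its two generators has degree at least $p^2$. Otherwise, adjoining one inseparable element to the maximal separable subextension gives a simple extension of composite degree.
\end{proof}

We now pass from the infinitely separated values of Proposition \ref{core} to values which are merely far apart. In characteristic $p$ we have $v(p)=\infty$.

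\begin{prop}\label{uniform}
For every prime $p$ and every $a\ge1$ there is an integer $C\ge2$ with the following property. Let $K$ have residue characteristic $p$, let $(x,y)$ be admissible, and let $c_1,\dots,c_{a+1}\in K^*$ satisfy
\begin{equation}\label{gaps}
C\beta<v(c_1),\qquad Cv(c_i)<v(c_{i+1})\quad(1\le i\le a),\qquad Cv(c_a)<v(p).
\end{equation}
Then the tower \eqref{tower} satisfies $\depth(K_a/K)\ge a/3+1$.
\end{prop}

\begin{proof}
Suppose not. For each $C\ge2$, choose data satisfying \eqref{gaps}, together with a generator $\theta$ of depth less than $a/3+1$. Take the ultraproduct of all these data, including the valued fields $K\subset K_a$, over a non-principal ultrafilter. We obtain a henselian field $K$, an admissible pair, a tower \eqref{tower} and a generator $\theta$ of $K_a/K$, such that \eqref{gaps} holds for every $C$. The degree $p^{2a}$ is fixed, and condition \eqref{fo} is of first order. By Proposition \ref{rings}, $\theta$ still has depth less than $a/3+1$.

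Let $\Delta_0$ be the smallest convex subgroup of $vK$ containing $\beta$. For $1\le j\le a$, let $\Delta_j$ be the smallest convex subgroup containing $v(c_j)$. Let $w_j$ be the coarsening of $v$ with value group $vK/\Delta_j$. By \eqref{gaps}, we have $w_a(p)>0$, and the $w_j(c_i)$ are as required in Proposition \ref{core}.

The elements $x$ and $y$ are $w_0$-units. Their residues in $Kw_0$ form an admissible pair for the valuation induced by $v$, whose value group is $\Delta_0$ and whose residue field is $Kv$. So they are $p$-independent in $Kw_0$. By Proposition \ref{core}, $\theta$ has depth at least $a/3+1$ for $w_0$. By Lemma \ref{coarse}, the same is true for $v$, a contradiction.
\end{proof}

\begin{thm}\label{unbounded}
Let $K$ have residue characteristic $p>0$ and $\delta(K)\ge2$. Assume that $K$ has characteristic $p$ or that $v$ has rank one. For every $a\ge1$ there is a separable defectless extension $L/K$ with $s+t=2$ and
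\[
\frac a3+1\le\depth(L/K)\le a+1.
\]
Its degree is $\nu p^{2a}$, with $\nu$ prime to $p$. We have $\nu=1$ unless $K$ has characteristic zero and $vK\simeq\mathbb Z$.
\end{thm}

\begin{proof}
Let $C$ be given by Proposition \ref{uniform}. We distinguish three cases.

First case: $K$ has characteristic $p$. Take any admissible pair, and choose $c_1,\dots,c_{a+1}$ successively, of sufficiently large values. Then \eqref{gaps} holds. Put $L=K_a$.

Second case: $K$ has characteristic zero and $vK$ is dense in $\mathbb R$. Put $c_{a+1}=p$, and choose $c_a,\dots,c_1$ successively, of sufficiently small positive values. The group $p\,vK$ is also dense. Multiplying the non-units of an admissible pair by $p$-th powers, we can make $\beta$ as small as we wish. Then \eqref{gaps} holds. Put $L=K_a$.

In these two cases, Lemma \ref{towerlem} and Proposition \ref{uniform} give all the assertions except the upper bound.

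Third case: $K$ has characteristic zero and $vK\simeq\mathbb Z$. Then $Kv$ is imperfect. Let $x$ be a unit whose residue is not a $p$-th power, and let $\pi$ be a uniformizer. Choose $\nu>C(C+1)^a$ prime to $p$, and put $K'=K(y)$ with $y^\nu=\pi$. The pair $(x,y)$ is admissible in $K'$. The elements
\[
c_i=y^{(C+1)^i}\quad(1\le i\le a),\qquad c_{a+1}=p
\]
satisfy \eqref{gaps}. Let $L$ be the top of the tower \eqref{tower} over $K'$. Then $L/K$ is defectless of degree $\nu p^{2a}$. The group $vL/vK$ is cyclic, and $Lv$ is generated by the $p^a$-th root of the residue of $x$. So $s=t=1$. Every generator of $L/K$ generates $L/K'$. By Lemma \ref{tame} and Proposition \ref{uniform},
\[
\depth(L/K)\ge\depth(L/K')\ge a/3+1.
\]

In all three cases, the $p^a$-th root $u$ of $\ini y$ satisfies $[\gr L:(\gr K)[u]]=p^a$. The upper bound follows from Corollary \ref{bounds}.
\end{proof}

\begin{rem}
By Corollary \ref{bounds}, the depth never exceeds $\log_2[L:K]$. When $\nu=1$, the extensions above have depth at least $1+\frac16\log_p[L:K]$. So logarithmic growth is the true order of magnitude, even for $s+t=2$. We have not determined the best constant, and our proof gives no explicit value for $C$.
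\end{rem}

\begin{cor}\label{dichotomy}
Let $K$ have residue characteristic $p>0$. Assume that $K$ has characteristic $p$ or that $v$ has rank one. The following conditions are equivalent:
\begin{enumerate}
\item $\delta(K)\le1$.
\item $\depth(L/K)=\rho(L/K)$ for every finite simple defectless extension $L/K$.
\item The inequalities \eqref{conj} hold for every finite simple defectless extension of $K$.
\item The finite separable defectless extensions of $K$ with $s+t=2$ have bounded depth.
\end{enumerate}
In particular, let $v$ be discrete of rank one. If $Kv$ is perfect, every finite defectless extension of $K$ has depth at most two. If $Kv$ is imperfect, the finite separable defectless extensions of $K$ have unbounded depth.
\end{cor}

\begin{proof}
Theorem \ref{positive} gives (1)$\Rightarrow$(2), and \eqref{rho} gives (2)$\Rightarrow$(3). The implication (3)$\Rightarrow$(4) is clear, and (4)$\Rightarrow$(1) follows from Theorem \ref{unbounded}. If $vK\simeq\mathbb Z$, condition (1) says that $Kv$ is perfect, and in that case $s,t\le1$ for every finite extension.
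\end{proof}

\end{document}
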